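\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\uu}{\mathbf u}
\newcommand{\ks}{\mathfrak s^{(k)}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\spn}{\operatorname{span}}

\title{Point--line diagrams and expansions of near rectangular $k$-Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a positive expansion, in the affine nilCoxeter algebra, of the non-commutative $k$-Schur function of a $k$-rectangle with a partition $\mu$ removed, for every $\mu$ that does not contain the staircase $(4,3,2,1)$. The coefficients are computed by rewriting planar diagrams of points and lines. We obtain a combinatorial interpretation of the corresponding $k$-Littlewood--Richardson coefficients, and a positive rule for multiplying any Schubert polynomial by the Schur polynomial $s_\mu$. This includes all three-row shapes.
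\end{abstract}

\section{Introduction}

The $k$-Schur functions of Lapointe, Lascoux and Morse \cite{LLM} represent the Schubert basis of the homology of the affine Grassmannian \cite{Lam08}. Lam \cite{Lam06} realized them as elements $\ks_\lambda$ of the affine nilCoxeter algebra. He showed that their coefficients in the standard basis are the $k$-Littlewood--Richardson coefficients, for which no positive rule is known in general.

Let $R=(c^r)$ with $c+r=k+1$. For $\mu\subseteq R$, let $R-\mu=(c-\mu_r,\dots,c-\mu_1)$. Berg, Bergeron, Thomas and Zabrocki \cite{BBTZ} expanded $\ks_R$. Berg, Saliola and Serrano expanded $\ks_{R-\mu}$ when $\mu$ is one cell \cite{BSS1}, and later when it is one row \cite{BSS3}. Morse and Schilling \cite{MS} gave a crystal rule for another class of coefficients, which includes all $\lambda\subseteq R$ with at most $k$ cells.

By work of Knutson, Lam and Speyer \cite{KLS}, expanding $\ks_{R-\mu}$ amounts to multiplying an arbitrary Schubert polynomial by $s_\mu(x_1,\dots,x_r)$. In that setting, Sottile \cite{So} treated hooks, and M\'esz\'aros, Panova and Postnikov \cite{MPP} treated a hook with the cell $(2,2)$ added. The closest earlier result is due to Yu \cite{Yu}, who recently settled the two-row case using the parallel classes of a positroid.

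This paper gives a positive rule for every $\mu$ that does not contain $(4,3,2,1)$ (Theorem \ref{thm:main}). Equivalently,
\[
\mu_4=0,\qquad\text{or}\qquad \mu_3\le1,\qquad\text{or}\qquad \mu_2\le2,\qquad\text{or}\qquad \mu_1\le3 .
\]
This family contains all the shapes $\mu$ listed above, all shapes with three rows or three columns, and all shapes with at most nine cells. The theorem extends to rectangles smaller than $R$. It therefore covers every $\lambda\subseteq R$ with at most four rows or at most four columns. The Schubert version is Corollary \ref{cor:schubert}. We do not obtain a rule for arbitrary $\mu$.

Where Yu's rule uses points on a projective line, ours uses points and lines in the projective plane. We attach a planar incidence graph to an affine permutation, and expand the equivariant class of its configuration space by local moves. Several ingredients are borrowed. Equivariant classes of point configurations were studied by Feh\'er, N\'emethi and Rim\'anyi \cite{FNR}. Bridges come from \cite{Po,ABC}, and the polygons of Section \ref{ss:polygon} are modelled on the dual coordinates of \cite{ABC}. The curvature count is the one used for webs by Kuperberg \cite{Ku}, and our moves are in the spirit of Vakil's degenerations \cite{Va}.

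\section{$k$-Combinatorics and positroid varieties}

In this section we express the coefficients of $\ks_{R-\mu}$ as intersection numbers and collect them in two generating functions. Throughout, $n=k+1=c+r$.

\subsection{The non-commutative $k$-Schur functions}

The affine symmetric group $W$ consists of the bijections $w$ of $\Z$ with $w(i+n)=w(i)+n$ and $\sum_{i=1}^n(w(i)-i)=0$. Its generator $s_i$ exchanges $i$ and $i+1$. The affine nilCoxeter algebra $\mathbb A$ has basis $\{\uu_w\}_{w\in W}$, where $\uu_v\uu_w$ is $\uu_{vw}$ if lengths add and is $0$ otherwise. Let $\mathbf h_i$ be the sum of the $\uu_w$ with $w$ cyclically decreasing of length $i$. The map $h_i\mapsto\mathbf h_i$ embeds $\mathbb Q[h_1,\dots,h_k]$ in $\mathbb A$ \cite{Lam06}. We write the image of the $k$-Schur function $s^{(k)}_\lambda$ as
\[
\ks_\lambda=\sum_{w\in W}d^w_\lambda\,\uu_w .
\]
The integers $d^w_\lambda$ are nonnegative \cite{Lam08}. Let $w_\alpha$ be the affine Grassmannian element of a $k$-bounded partition $\alpha$. By \cite[Proposition 42]{Lam06}, the coefficient of $s^{(k)}_\beta$ in $s^{(k)}_\lambda s^{(k)}_\alpha$ is
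\begin{equation}\label{eq:kLR}
c^{\beta,(k)}_{\lambda,\alpha}=d_\lambda^{\,w_\beta w_\alpha^{-1}}
\end{equation}
if $w_\alpha\le w_\beta$ in left weak order, and is zero otherwise.

If $\lambda\subseteq R$, then $s_\lambda^{(k)}$ is the Schur function $s_\lambda$ \cite{LM}. Hence $d^w_\lambda$ is the coefficient of $s_\lambda$ in the affine Stanley function $\widetilde F_w$. Reversing words sends $\mathbf h_i$ to the image of $e_i$ \cite{Lam06}, so
\begin{equation}\label{eq:transpose}
d^w_\lambda=d^{w^{-1}}_{\lambda'}\qquad(\lambda\subseteq R).
\end{equation}

\subsection{Positroid varieties}

For $V\in\Gr(r,n)$, let $v_1,\dots,v_n\in V^*$ be the coordinate functions, with indices read modulo $n$. Define
\[
f(i)=\min\{j\ge i: v_i\in\spn(v_{i+1},\dots,v_j)\}.
\]
Then $f$ is a \emph{bounded affine permutation}: a bijection with $f(i+n)=f(i)+n$ and $i\le f(i)\le i+n$. The closure of the set of $V$ with a given $f$ is the \emph{positroid variety} $\Pi_f$.

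Call $w\in W$ \emph{$R$-bounded} if $-r\le w(i)-i\le c$ for all $i$, and then put $f_w(i)=w(i)+r$. Knutson, Lam and Speyer \cite{KLS} proved that the $\Pi_{f_w}$ are exactly the positroid varieties of $\Gr(r,n)$. They also proved that $\Pi_{f_w}$ is irreducible of codimension $\ell(w)$, and that its class is the image of $\widetilde F_w$ under $s_\lambda\mapsto\sigma_\lambda$. Here $\sigma_\lambda$ is the Schubert class. We write
\[
\langle f,\mu\rangle=\int_{\Pi_f}\sigma_\mu .
\]

\begin{prop}\label{prop:dictionary}
For $\mu\subseteq R$ we have $\ks_{R-\mu}=\sum_w\langle f_w,\mu\rangle\,\uu_w$, summed over the $R$-bounded $w$.
\end{prop}

\begin{proof}
Put $\lambda=R-\mu$. The coefficients of $R$-bounded elements are given by the result just quoted. Suppose $d^w_\lambda>0$. The product $\mathbf h_{\lambda_1}\cdots\mathbf h_{\lambda_r}$ is a nonnegative combination of non-commutative $k$-Schur functions that involves $\ks_\lambda$, so it contains $\uu_w$. A cyclically decreasing element lowers each integer by at most one. Thus $w(i)\ge i-r$. By \eqref{eq:transpose} we also have $w^{-1}(i)\ge i-c$, so $w$ is $R$-bounded.
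\end{proof}

We call $j$ a \emph{loop} of $f$ if $f(j)=j$, and a \emph{coloop} if $f(j)=j+n$. In either case, deleting the residue class of $j$ gives a bounded affine permutation $f\setminus j$ of period $n-1$. The variety $\Pi_f$ consists of the spaces $V$ (for a loop) or $V\oplus\C e_j$ (for a coloop) with $V\in\Pi_{f\setminus j}$. Hence $\langle f,\mu\rangle=\langle f\setminus j,\mu\rangle$.

If $n>0$ and $f$ has no loops or coloops, choose $i$ with $f(i)<f(i+1)$. We call $i$ a \emph{bridge} and put $g=fs_i$. Then
\begin{equation}\label{eq:bridge}
i+1\le g(i+1)<g(i)\le i+n ,
\end{equation}
so $g$ is bounded, and $\dim\Pi_g=\dim\Pi_f-1$. Deletions and bridges reduce every $f$ to the empty permutation. The following lemma is standard.

\begin{lemma}\label{lem:bridge}
Replacing $v_{i+1}$ by $v_{i+1}+tv_i$ defines a birational map $\Pi_g\times\C\to\Pi_f$.
\end{lemma}

\begin{proof}
Let $V$ have permutation $g$, and let $t\ne0$. Put $U_j=\spn(v_{i+2},\dots,v_j)$. By \eqref{eq:bridge}, $v_{i+1}+tv_i\in U_j$ exactly when $j\ge g(i)$. The span of a cyclic interval can change only if the interval starts at $i+1$. So the new permutation agrees with $g$ away from $i$ and $i+1$, and must be $f$. We have $v_{i+1}\in U_{g(i+1)}$ and $v_i\notin U_{g(i+1)}$, so $t$ can be recovered from the new subspace. The map is therefore generically injective, and the dimensions agree.
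\end{proof}

\subsection{Two generating functions}\label{ss:gf}

Let $\E_f$ be the variety of pairs $(V,\xi)$, where $V\in\Pi_f$ and $\xi$ is a $3\times n$ matrix with rows in $V$. Let $\F_f$ be the variety of triples $(V,\xi,\eta)$, where $\xi$ is a $2\times n$ matrix with rows in $V$ and $\eta\in V^\perp$. We write $\xi_j$ for the columns of $\xi$. A three-dimensional torus scales the rows of $\xi$ with weights $x_a$, and scales $\eta$ with weight $y$.

Forgetting $V$ maps both varieties properly to $\C^{3n}$. Let $G_f$ and $H_f$ be the equivariant pushforwards of $[\E_f]$ and $[\F_f]$. Each is the degree of the map times the class of its image, and is zero if the map is not generically finite. In particular, each can be computed on any proper equivariant birational model over $\C^{3n}$.

Let $S$ and $Q$ be the tautological bundles. In $\Pi_f\times\C^{3n}$, the varieties $\E_f$ and $\F_f$ are cut out by sections of $Q^{\oplus3}$ and $Q^{\oplus2}\oplus S^*$. Since $c_j(Q)=\sigma_{(j)}$ and $c_j(S^*)=\sigma_{(1^j)}$, the Cauchy identity gives
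\begin{align}
G_f&=\sum_{\mu_4=0}\langle f,\mu\rangle\,s_{(c-\mu_3,\,c-\mu_2,\,c-\mu_1)}(x_1,x_2,x_3),\label{eq:G}\\
H_f&=(x_1x_2)^cy^r\sum_{\mu_3\le1}\langle f,\mu\rangle\,s_\mu(x_1^{-1},x_2^{-1}\mid y^{-1}).\label{eq:H}
\end{align}
The hook Schur functions in \eqref{eq:H} are linearly independent. When $\mu_2\ge1$, the Berele--Regev factorization \cite{BR} gives
\begin{equation}\label{eq:BR}
(x_1x_2)^cy^r\,s_\mu(x_1^{-1},x_2^{-1}\mid y^{-1})=(x_1+y)(x_2+y)\,s_{(c-\mu_2,\,c-\mu_1)}(x_1,x_2)\,y^{r-\ell(\mu)} .
\end{equation}

For a bridge $i$, Lemma \ref{lem:bridge} shows that $\E_f$ and $\F_f$ are birational to $\E_g\times\C$ and $\F_g\times\C$ through
\begin{equation}\label{eq:shift}
\xi_{i+1}\mapsto\xi_{i+1}+t\xi_i,\qquad \eta_i\mapsto\eta_i-t\eta_{i+1}.
\end{equation}
By \eqref{eq:bridge}, a general point over $\Pi_g$ has $\xi_i\ne0$ and $\eta_{i+1}\ne0$. Moreover, $\xi_i$ and $\xi_{i+1}$ are linearly independent there, unless $i+1$ is a loop of $g$.

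\section{Point--line diagrams}

This section is independent of $W$. By a \emph{graph} we mean a finite simple bipartite graph whose vertices are called \emph{points} and \emph{lines}. A \emph{leaf} is a vertex of degree one.

\subsection{Plane graphs and their realizations}

A vertex of a plane graph is \emph{exterior} if it lies on the unbounded face, and \emph{interior} otherwise. A connected plane graph has a \emph{boundary walk} around its unbounded face. Let $\nu(a)$ be the number of visits of this walk to the vertex $a$.

Suppose the graph is connected, has an edge, and has no $4$-cycle. Then every bounded face has at least six sides, and Euler's formula gives
\begin{equation}\label{eq:euler}
\sum_a\bigl(6-2\deg a-\nu(a)\bigr)\ge6 .
\end{equation}
Call a plane graph \emph{thick} if it has no $4$-cycle and all its interior vertices have degree at least three. Deleting an exterior vertex preserves thickness, since its neighbours become exterior.

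\begin{lemma}\label{lem:thick}
Let $\Gamma$ be a nonempty thick graph.
\begin{enumerate}
\item[(a)] $\Gamma$ has a vertex of degree at most one, or two adjacent vertices of degree two.
\item[(b)] Every cycle has at least six vertices at which no edge enters its inside. In particular, every hexagon bounds a face.
\end{enumerate}
\end{lemma}

\begin{proof}
Interior vertices contribute at most $0$ to \eqref{eq:euler}. A vertex of degree two contributes at most $1$ per visit, and a vertex of larger degree at most $-1$ per visit. So in a component with all degrees at least two, more than half of the visits are to vertices of degree two. Two of these visits are consecutive, which proves (a).

For (b), keep the part of $\Gamma$ on or inside the cycle, and apply the same count to the component containing the cycle. By (a), no other component lies inside the cycle.
\end{proof}

A \emph{realization} of a graph assigns points and lines of $\PP^2$ to its vertices so that adjacent vertices are incident. Realizations form a scheme $X_\Gamma$, cut out in a product of projective planes by one equation per edge. A realization is \emph{faithful} if it has no other incidences and no coincidences. An \emph{ear} is a path of length three, with two new vertices, that joins a point to a non-adjacent line.

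\begin{lemma}\label{lem:realize}
Suppose $\Gamma$ is built from the empty graph by adding isolated vertices, leaves and ears. Then $X_\Gamma$ is irreducible and generically reduced, its codimension is the number of edges, and its general point is faithful. This applies to every thick graph.
\end{lemma}

\begin{proof}
The last assertion follows from Lemma \ref{lem:thick}(a). For the rest we use induction. Adding an isolated vertex or a leaf gives a $\PP^2$- or $\PP^1$-bundle, and a general choice in the fibre preserves faithfulness.

Now add to $\Gamma'$ an ear from $p$ to $L$. The fibre of $X_\Gamma\to X_{\Gamma'}$ is $\PP^1$ when $p\notin L$, and a union of two copies of $\PP^1$ when $p\in L$. Every component of $X_\Gamma$ has dimension at least $\dim X_{\Gamma'}+1$, so it dominates $X_{\Gamma'}$. Over the dense open set where $p\notin L$, we have a $\PP^1$-bundle. Its general point adds a general point of $L$ and the line joining that point to $p$, and so is faithful.
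\end{proof}

\subsection{The polynomial of a weighted graph}

Give each vertex $a$ a weight $m(a)\in\Z_{\ge0}$. Let $e_1,e_3$ be the elementary symmetric polynomials in $x_1,x_2,x_3$, and put $\pi(x_i)=\prod_{j\ne i}(x_i-x_j)$. Define
\begin{equation}\label{eq:Z}
Z(\Gamma)=\sum_z\ \frac{\prod_{\text{edges }pL}(z_L-z_p)\ \prod_Lz_L^{m(L)}\ \prod_p(e_3/z_p)^{m(p)}}{\prod_a\pi(z_a)},
\end{equation}
summed over all ways to assign to each vertex $a$ a value $z_a\in\{x_1,x_2,x_3\}$.

The function $Z$ is multiplicative over components. By the bialternant formula, for $a,b\ge1$,
\begin{equation}\label{eq:terminal}
Z=\begin{cases}
s_{(a-1,a-1)}&\text{for a single point of weight }a,\\
h_{b-2}&\text{for a single line of weight }b,\\
s_{(a+b-2,a-1)}&\text{for these two vertices joined by an edge.}
\end{cases}
\end{equation}
Here $h_j=0$ for $j<0$.

Write $\Gamma/aa'$ for the graph obtained by identifying $a$ and $a'$, adding their weights, and merging parallel edges. Angle brackets record changes of weight. For example, $\Gamma\langle L-p\rangle$ raises $m(L)$ by one and lowers $m(p)$ by one.

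\begin{lemma}\label{lem:relations}
The following relations hold. In \emph{(R2)--(R5)} we assume that $\Gamma$ has no $4$-cycle and that every weight being lowered is positive.
\begin{enumerate}
\item[(R0)] Let $m(a)=0$. If $\deg a\le1$, then $Z(\Gamma)=0$. If $\deg a=2$, then deleting $a$ does not change $Z$.
\item[(R1)] If $p,L,p',L'$ is the only $4$-cycle, then $Z(\Gamma)=Z(\Gamma/pp')+Z(\Gamma/LL')$.
\item[(R2)] If $p,p'$ are adjacent to $L$, then $Z(\Gamma)=Z(\Gamma\langle L-p'\rangle/pp')+e_3Z(\Gamma\langle L-p-p'\rangle)$.
\item[(R3)] If $L,L'$ are adjacent to $q$, then $Z(\Gamma)=Z(\Gamma\langle-L'\rangle/LL')+Z(\Gamma\langle q-L-L'\rangle)$.
\item[(R4)] If $\Gamma^+$ has a new point $q$ of weight zero adjacent to $L$ and $L'$, then $Z(\Gamma)=Z(\Gamma^+\langle q-L-L'\rangle)$.
\item[(R5)] If $\Gamma^+$ has a new edge $pL$, then $Z(\Gamma)=Z(\Gamma^+\langle-L\rangle)+e_3Z(\Gamma\langle-p-L\rangle)$.
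\end{enumerate}
\end{lemma}

\begin{proof}
The sum $\sum_ix_i^j/\pi(x_i)$ equals $1/e_3,\,0,\,0,\,1$ for $j=-1,0,1,2$. This gives (R0) and (R4). Relation (R5) comes from $z_L=(z_L-z_p)+z_p$. Relation (R1) comes from the identity
\begin{multline}\label{eq:square}
(z_L-z_p)(z_L-z_{p'})(z_{L'}-z_p)(z_{L'}-z_{p'})\\
=[z_p=z_{p'}]\,\pi(z_p)(z_L-z_p)(z_{L'}-z_p)+[z_L=z_{L'}]\,\pi(z_L)(z_L-z_p)(z_L-z_{p'}),
\end{multline}
where a bracket is $1$ if the equality holds and $0$ otherwise. Both sides vanish if adjacent vertices have the same value. Otherwise at least one bracket is $1$, as there are only three values. If exactly one is, the identity is immediate. If both are, it reads $(z_L-z_p)^2=\pi(z_p)+\pi(z_L)$, which is true.

In a nonzero term of \eqref{eq:Z}, adjacent vertices have different values. In (R2), the factor $\delta=e_1-z_L-z_p-z_{p'}$ therefore vanishes unless $z_p=z_{p'}$, and in that case $\delta\,(z_L-z_p)=\pi(z_p)$. So inserting $\delta$ into \eqref{eq:Z} identifies $p$ with $p'$. Now use $e_3/z_{p'}=z_L\delta+z_Lz_p$. Likewise, in (R3), inserting $\delta'=z_q+z_L+z_{L'}-e_1$ identifies $L$ with $L'$, and $z_Lz_{L'}=z_L\delta'+e_3/z_q$.
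\end{proof}

\subsection{Schur expansions of diagrams}

\begin{defn}
A \emph{diagram} is a weighted plane graph with no $4$-cycle in which every vertex of positive weight is exterior. It is \emph{reduced} if every vertex of weight zero has degree at least three.
\end{defn}

Reduced diagrams are thick. To \emph{reduce} a diagram, we apply (R0) until we reach a reduced diagram or $0$.

Consider a connected reduced diagram with at least two edges. An \emph{arc} is a portion $a_0,\dots,a_s$ of its boundary walk, read in either direction, whose inner terms have weight zero. We allow one exception: if $a_0$ is a leaf, then $a_1$ may have any weight.

\begin{lemma}\label{lem:short}
An arc has no repeated vertex. If $\omega$ is an arc or a hexagon, then every path of length at most four with both ends on $\omega$ lies in $\omega$.
\end{lemma}

\begin{proof}
Suppose a cycle contains the edges $a_{j-1}a_j$ and $a_ja_{j+1}$ of an arc. Then $a_{j-1}$ is not a leaf, so $a_j$ has weight zero and degree at least three. The corner between these two edges lies in the unbounded face, so some edge at $a_j$ enters the inside of the cycle.

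No inner term of an arc is a leaf. A shortest closed portion of an arc would therefore be a cycle with at most one vertex at which no edge enters. This contradicts Lemma \ref{lem:thick}(b).

If the second assertion fails, there is a path $\gamma\not\subseteq\omega$ of length at most four that meets $\omega$ only at its ends. If $\omega$ is an arc, then $\gamma$ and part of $\omega$ form a cycle. An edge enters this cycle at every vertex outside $\gamma$, and $\gamma$ has at most five vertices. This again contradicts Lemma \ref{lem:thick}(b).

If $\omega$ is a hexagon, then $\gamma$ and a shortest side of $\omega$ form a cycle of length at most seven. This is a second hexagon, sharing two consecutive edges with $\omega$. Both hexagons bound faces. The vertex between these edges is then interior of degree two, which is impossible.
\end{proof}

\begin{defn}\label{def:moves}
There are two \emph{moves} on a connected reduced diagram with at least two edges.
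\begin{enumerate}
\item[(A)] Let $p,p'$ be points of positive weight adjacent to $L$, where $p$ is a leaf or $L$ has degree two. Apply (R2).
\item[(B)] Let $a_0,\dots,a_s$ be an arc with $s\ge2$, where $a_0$ is a line and both ends have positive weight. Apply to its ends (R3) if $s=2$, (R4) if $s\ge4$ is even, and (R5) if $s$ is odd.
\end{enumerate}
In each resulting term, apply (R1) if there is a $4$-cycle, and then reduce.
\end{defn}

Call a reduced diagram \emph{terminal} if each component has at most one edge.

\begin{thm}\label{thm:moves}
Every component of a reduced diagram with at least two edges admits a move. A move writes $Z(\Gamma)$ as a sum of at most three terms $Z(\Gamma')$ or $e_3Z(\Gamma')$, where each $\Gamma'$ is a reduced diagram with a smaller value of $\sum_a(2m(a)+1)$. Hence repeated moves write $Z(\Gamma)$ as a sum of terms $e_3^jZ(T)$ with $T$ terminal. Each such term is a product of Schur polynomials, or zero, by \eqref{eq:terminal}.
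\end{thm}

\begin{proof}
We may assume that $\Gamma$ is connected.

\emph{A move exists.} Suppose (A) is not available. Delete all points that are leaves, and apply Lemma \ref{lem:thick}(a) to what remains. All remaining points have degree at least two, so there are two cases.

In the first case, some line $L$ has at most one remaining neighbour. It carried at most one leaf, since otherwise (A) would apply. In the second case, a line $L$ with two remaining neighbours is adjacent to a point of degree two. That point has positive weight, so $L$ carried no leaf.

In both cases $L$ has degree one or two in $\Gamma$, and so has positive weight. If its degree is two, it has a neighbour of weight zero, since otherwise (A) would apply. Let $a_1$ be this neighbour, or the only neighbour if $L$ is a leaf. Follow the boundary walk from $a_0=L$ through $a_1$ to the next vertex of positive weight. This gives an arc as in (B).

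\emph{The results of (A) are diagrams.} The line $L$ is exterior, so its weight may be raised. If $p$ is a leaf, identifying $p$ with $p'$ just deletes $p$. If $L$ has degree two, we contract the path $p,L,p'$ and reattach $L$ as a leaf in the unbounded face. This creates a $4$-cycle only if $L$ lies on a hexagon.

That hexagon bounds a face, and it is unique by Lemma \ref{lem:short}. The face becomes a square, and the identifications of (R1) are made across it. All exterior vertices stay exterior. A $4$-cycle in either result would lift to paths of length at most four with ends on the hexagon. By Lemma \ref{lem:short} it would lie in the image of the hexagon, but this image is a tree.

\emph{The results of (B) are diagrams.} Draw the new edge, the new point or the identification in the unbounded face, close to the arc. The boundary walk loses only visits at inner terms of the arc. These have weight zero, except possibly $a_1$ when $a_0$ is a leaf. In that case $a_1$ is also visited just before $a_0$, and so stays exterior. The term of (R3) that raises $m(a_1)$ leaves the graph unchanged.

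By Lemma \ref{lem:short}, the ends of the arc are not adjacent, and any new $4$-cycle lies in the image of the arc together with what was added. So a $4$-cycle appears only when $s=3$, and then it is unique. In that case (R1) identifies $a_0$ with $a_2$, or $a_1$ with $a_3$, along the arc. Neither result has a $4$-cycle.

\emph{The process terminates.} The first term of (R2) keeps the total weight and loses a vertex. Every other term loses at least one unit of weight and gains at most one vertex.
\end{proof}

\begin{eg}
Let $\Gamma$ be a hexagon with all weights equal to one. Move (A) produces three diagrams, with contributions $s_{21}$, $s_3+s_{21}$ and $e_3$. Thus $Z(\Gamma)=s_3+2s_{21}+s_{111}$.
\end{eg}

\subsection{Marked diagrams}

In this subsection $x_3=-y$, and $h_j$ means $h_j(x_1,x_2)$. A \emph{marked diagram} is a plane graph with no $4$-cycle in which some exterior lines $L$ carry $t(L)\ge1$ marks and a weight $m(L)\ge0$. All other vertices have no marks and no weight. We define $Z$ by inserting $\prod_L(z_L-x_3)^{t(L)}$ into \eqref{eq:Z}.

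Relation (R0) holds for unmarked vertices, and we use it to reduce as before. A reduced marked diagram is thick. A single marked line has
\begin{equation}\label{eq:marked}
Z=\sum_{i\ge0}\binom{t-1}{i}\,y^i\,h_{m+t-2-i}.
\end{equation}
There is one move.
\begin{enumerate}
\item[(C)] Let $L,L'$ be marked lines adjacent to a point $q$, where $L$ is a leaf. To form $\Gamma_1$, delete $q$ and add a mark to each of its neighbours other than $L$ and $L'$. To form $\Gamma_2$, delete $L$, add $m(L)$ to $m(L')$, and add $t(L)-1$ to $t(L')$. Reduce both.
\end{enumerate}

\begin{thm}\label{thm:marked}
Every reduced marked diagram that contains a point admits a move \emph{(C)}, and $Z(\Gamma)=Z(\Gamma_1)+Z(\Gamma_2)$. Hence repeated moves write $Z(\Gamma)$ as a sum of products of the polynomials \eqref{eq:marked}.
\end{thm}

\begin{proof}
Lines of degree at most two are marked, and points have degree at least three. Delete all lines of degree at most one, and apply Lemma \ref{lem:thick}(a). Either some point has at most one remaining neighbour, or some point with two remaining neighbours is adjacent to a line of degree two. In the first case the point carried two leaves. In the second it carried a leaf and lies on another marked line. So a move exists.

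Apply \eqref{eq:square} with $z_p=z_q$ and $z_{p'}=x_3$ to the edges $qL$ and $qL'$ and to one mark on each of $L$ and $L'$. The two terms give $Z(\Gamma_1)$ and $Z(\Gamma_2)$. The point $q$ is exterior, being adjacent to an exterior leaf, so its neighbours are exterior in $\Gamma_1$. Thus both results are marked diagrams, and both have fewer vertices.
\end{proof}

\begin{eg}
Take three lines with $m=t=1$ through one point. Move (C) gives $Z=(h_1+y)+h_1$.
\end{eg}

\section{Expansions of non-commutative $k$-Schur functions and $k$-Littlewood--Richardson coefficients}

We now attach diagrams to a bounded affine permutation $f$, first to compute $G_f$ and then to compute $H_f$. The diagrams depend on the choice of deletions and bridges, and any choice is allowed.

\subsection{Removing three rows}

We construct $\Gamma_f$, which is either $0$ or a reduced diagram drawn in a disc. Place $1,\dots,n$ around the boundary of the disc. Each non-loop $j$ is joined to a point $p_j$ by a \emph{leg}, and legs cross neither each other nor the graph. The weight of a point is its number of legs. Lines have weight zero.
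\begin{itemize}
\item The empty permutation has the empty diagram.
\item If $j$ is a loop, use $\Gamma_{f\setminus j}$. If $j$ is a coloop, add an isolated point $p_j$ to $\Gamma_{f\setminus j}$.
\item For a bridge $i$, start from $\Gamma_g$. If $i+1$ is a loop of $g$, attach leg $i+1$ to $p_i$. Otherwise let $L$ be the line adjacent to both $p_i$ and $p_{i+1}$, creating it if there is none. Attach a new leaf to $L$, move leg $i+1$ to this leaf, and reduce.
\end{itemize}
Once a step returns $0$, all later steps return $0$.

\begin{thm}\label{thm:G}
This construction can be carried out in the disc. If $f$ has $l$ loops, then $G_f=e_3^{\,l}\,Z(\Gamma_f)$.
\end{thm}

\begin{proof}
Let $\E(\Gamma)$ be the vector bundle over $X_\Gamma$ whose fibre consists of the choices of vectors $\xi_j\in p_j\subset\C^3$, with $\xi_j=0$ for loops. We prove two statements by induction. If $\Gamma_f=0$, then $\E_f\to\C^{3n}$ is not generically finite. Otherwise $\E_f$ is birational to $\E(\Gamma_f)$ over $\C^{3n}$.

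Both are clear for deletions. For a bridge, the case $\Gamma_g=0$ and the case where $i+1$ is a loop of $g$ follow at once from \eqref{eq:shift}. In the remaining case $\xi_i$ and $\xi_{i+1}$ are generically independent, so $p_i\ne p_{i+1}$.

We first check planarity. A new line can be drawn between legs $i$ and $i+1$, and it creates no $4$-cycle. If $L$ already exists, let $\Omega$ be the region enclosed by these two legs, the path $p_i,L,p_{i+1}$, and the boundary segment from $i$ to $i+1$. Vertices inside $\Omega$ have no legs, so they have degree at least three. Keep the part of $\Gamma_g$ in the closure of $\Omega$, and apply \eqref{eq:euler} to the component of the path. The vertices $p_i,L,p_{i+1}$ contribute at most $3,1,3$, and the others at most $0$. An edge from the path into $\Omega$ would lower this bound to $5$. So there is no such edge, and the new leaf and leg can be drawn in $\Omega$.

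Let $\Gamma^+$ be the diagram before reduction. Let $U\subseteq X_{\Gamma^+}$ be the open set on which vertices with a common neighbour are distinct. It is nonempty, because a general realization of $\Gamma_g$ is faithful. The vector $\xi_{i+1}+t\xi_i$ is a general vector on the line $L$. Together with $\xi_i$ and the old point $p_{i+1}$, it determines $t$ and $\xi_{i+1}$. Hence $\E_f$ is birational to $\E(\Gamma^+)|_U$.

On $U$, a vertex of degree two is determined by its neighbours. So each deletion during reduction identifies $U$ with an open set of realizations of the smaller graph. If a vertex of weight zero and degree at most one appears, it can be moved without changing $\xi$, and the map is not generically finite. Otherwise $U$ is open in $X_{\Gamma_f}$, which is irreducible by Lemma \ref{lem:realize}. This completes the induction.

By Lemma \ref{lem:realize}, $[X_{\Gamma_f}]$ is the product of the incidence divisors of the edges. We integrate over the product of projective planes by localization. At a fixed point, let $z_p$ be the weight of $p\subset\C^3$ and $z_L$ the weight of $\C^3/L$. Each vertex $a$ has tangent Euler class $\pi(z_a)$, and each edge contributes $z_L-z_p$. Each leg at $p$ contributes the Euler class $e_3/z_p$ of $\C^3/p$, and each loop contributes $e_3$. This gives \eqref{eq:Z}.
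\end{proof}

\subsection{Removing two rows and a column}\label{ss:polygon}

A point of $\F_f$ satisfies $\sum_j\eta_j\xi_j=0$. So the vectors $\eta_j\xi_j$ are the sides of a closed polygon in $\C^2$, and a bridge slides one corner of this polygon along a side.

We record this by a connected plane graph $\Delta_f$ with boundary walk
\[
P_0,\ L_1,\ P_1,\ \dots,\ L_n,\ P_n=P_0 .
\]
For a loop $j$, the line $L_j$ is omitted and $P_j=P_{j-1}$. We call the $P_j$ the \emph{corners}.
\begin{itemize}
\item The empty permutation gives a single point.
\item If $j$ is a loop, use $\Delta_{f\setminus j}$. If $j$ is a coloop, attach a leaf $L_j$ to $P_{j-1}=P_j$ at this place in the walk.
\item For a bridge $i$, start from $\Delta_g$. If $i+1$ is a loop of $g$, attach a leaf to $L_i$. It becomes the new $P_i$, and $L_{i+1}=L_i$. Otherwise add an ear from $L_i$ to $P_{i+1}$, drawn in the unbounded face along $L_i,P_i,L_{i+1},P_{i+1}$. Its two new vertices become the new $P_i$ and $L_{i+1}$.
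\end{itemize}

Suppose now that $f$ has no loops or coloops, and let $B$ be the number of distinct corners. For a line $L$, let $m(L)$ be the number of $j$ with $L_j=L$, and let $b(L)$ be the number of corners adjacent to $L$.

Each visit to $L$ traverses two edges to corners, and each edge is traversed at most twice. So $b(L)\ge m(L)$. Call $L$ \emph{thin} if $b(L)=m(L)>0$. In that case every traversed edge at $L$ has the unbounded face on both sides. Going around $L$, we see that all its edges are cut edges leading to corners.

Let $\theta$ be the number of thin lines. Delete the corners and the thin lines, and give each remaining line weight $m(L)$ and $t(L)=b(L)-m(L)$ marks. Call the result $\Delta_f^\circ$. Its marked lines are exterior, since each was adjacent to a corner.

\begin{thm}\label{thm:H}
The graph $\Delta_f$ has no $4$-cycle. Let $f$ have no loops or coloops, and let $\mu_3\le1$.
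\begin{enumerate}
\item[(a)] If $\Delta_f$ is a tree, then $\langle f,\mu\rangle$ is the Kostka number $K_{\mu,\alpha}$, where $\alpha$ lists the numbers $m(L)-1$.
\item[(b)] Otherwise $n-B-\theta\ge0$, and $\langle f,\mu\rangle=0$ if $\mu_2=0$. If $\mu_2\ge1$, then $\langle f,\mu\rangle$ is the coefficient of $s_{(c-\mu_2,c-\mu_1)}(x_1,x_2)\,y^{r-\ell(\mu)}$ in
\begin{equation}\label{eq:polygon}
\bigl(x_1x_2+yh_1+y^2\bigr)^{n-B-\theta}\ Z(\Delta_f^\circ)\prod_{L\text{ thin}}\bigl(x_1x_2\,h_{m(L)-2}+y\,h_{m(L)-1}\bigr).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
At first we allow loops and coloops. Let $\F(\Delta_f)$ parametrize the following data, up to translation:
\begin{itemize}
\item a realization of $\Delta_f$ in $\PP^2\supset\C^2$ whose corners lie in $\C^2$;
\item vectors $\xi_j$ parallel to $L_j$ and scalars $\eta_j$ with $P_j-P_{j-1}=\eta_j\xi_j$.
\end{itemize}
We require $\xi_j=0$ for loops and $\eta_j=0$ for coloops. This space is proper over $\C^{3n}$, because $(\xi,\eta)$ determines the corners. We prove by induction that $\Delta_f$ is built from leaves and ears, and that $\F(\Delta_f)$ is irreducible and birational to $\F_f$ over $\C^{3n}$.

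Suppose $\Delta_f$ is built in this way, so that Lemma \ref{lem:realize} applies. If $j$ is neither a loop nor a coloop, then $P_j$ and $P_{j-1}$ are distinct vertices. The condition on $(\xi_j,\eta_j)$ is then one equation of the form $st=\text{constant}$ in two variables. It always defines a curve, and generically a smooth irreducible one. The dimension argument of Lemma \ref{lem:realize} shows that $\F(\Delta_f)$ is irreducible, generically reduced and of the expected dimension.

The inductive step for deletions is clear, so consider a bridge. If $i+1$ is not a loop of $g$, then $P_{i+1}-P_i=\eta_{i+1}\xi_{i+1}$ is generically not parallel to $\xi_i$. So $P_{i+1}$ is not adjacent to $L_i$. The added path is therefore an ear, and it creates no $4$-cycle. In both cases, \eqref{eq:shift} replaces $P_i$ by the general point $P_i-t\eta_{i+1}\xi_i$ of $L_i$ and fixes the other corners. The old $P_i$ remains a vertex of the graph, so $t$ can be recovered. This completes the induction.

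Now assume there are no loops or coloops, and fix $P_0$ at the origin. The torus acts on $\C^2$ with weights $x_1+y$ and $x_2+y$. So it acts on $\PP^2$ with weights $x_1,x_2$ and $x_3=-y$. Put $\pi_3=\pi(x_3)=(x_1+y)(x_2+y)$.

By localization \cite[\S4]{Br}, $H_f/(x_1x_2y)^n$ is a sum over the fixed points of $\F(\Delta_f)$. Each term is the product of the weights of the equations, divided by the product of the weights of the coordinates. At a fixed point all corners are at the origin. So every line adjacent to a corner has $z_L\in\{x_1,x_2\}$, and its direction has the other weight $\bar z_L$. The contributions are as follows.
\begin{itemize}
\item Each of the $B-1$ corners other than $P_0$ gives $1/\pi_3$.
\item Each edge from $L$ to a corner gives $z_L+y$.
\item Each index $j$, with $L=L_j$ and one factor $x_1x_2y$ included, gives
\[
x_1x_2y\cdot\frac{\bar z_L+y}{\bar z_L\,y}=\frac{z_L\,\pi_3}{z_L+y}.
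\]
\item The other vertices and edges contribute as in \eqref{eq:Z}.
\end{itemize}
A line with $t(L)\ge1$ thus receives the factor $z_L^{m(L)}(z_L+y)^{t(L)}$, which vanishes at $z_L=x_3$. A thin line with $m=m(L)$ contributes
\[
\frac{x_1^m}{\pi(x_1)}+\frac{x_2^m}{\pi(x_2)}=\frac{x_1x_2h_{m-2}+yh_{m-1}}{\pi_3}.
\]
Therefore $H_f$ is $\pi_3$ times the expression \eqref{eq:polygon}.

Contracting a thin line and its neighbours to one corner shortens the walk by $m(L)$ lines and lowers $B$ by $m(L)-1$. So contracting all thin lines lowers $n-B$ by $\theta$. If $\Delta_f$ is not a tree, then the walk uses an edge that lies on a cycle, and some line of the walk survives. A walk has no more distinct corners than visits to lines, so $n-B-\theta\ge0$. Hence $\pi_3$ divides $H_f$. Setting $y=-x_2$ in \eqref{eq:H} shows that the one-row term is absent, and (b) follows from \eqref{eq:BR}.

If $\Delta_f$ is a tree, then all lines are thin and $n-B-\theta=-1$. No ear was added, so every line arose from a coloop. Thus $\theta=r$ and $\sum_L(m(L)-1)=c$, and
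\[
H_f=(x_1x_2)^cy^r\prod_Ls_{(m(L)-1)}(x_1^{-1},x_2^{-1}\mid y^{-1}).
\]
Part (a) follows from the Pieri rule.
\end{proof}

\subsection{Non-commutative $k$-Schur functions for near rectangles}

Let $w$ be $R$-bounded, and suppose that $\mu\subseteq R$ does not contain $(4,3,2,1)$. We define $N_R(w,\mu)$ by the first applicable case below.
\begin{enumerate}
\item If $\mu_4=0$, apply the moves (A) and (B) to $\Gamma_{f_w}$ until every term $e_3^jZ(T)$ is terminal. For each term, count the Littlewood--Richardson tableaux that give $s_{(c-\mu_3,c-\mu_2,c-\mu_1)}$ in $e_3^{l+j}Z(T)$, where $l$ is the number of loops of $f_w$. Add these counts.
\item If $\mu_3\le1$, delete the loops and coloops of $f_w$, adjusting $n,r,c$, and build $\Delta_f$ for the resulting $f$. If it is a tree, count the tableaux in Theorem \ref{thm:H}(a). Otherwise reduce $\Delta_f^\circ$, expand it by the move (C), and multiply out \eqref{eq:polygon}. Count the Pieri tableaux that give the coefficient in Theorem \ref{thm:H}(b); the count is zero if that Schur index has a negative part.
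\item If $\mu_1\le3$ or $\mu_2\le2$, put $N_R(w,\mu)=N_{R'}(w^{-1},\mu')$, where $R'=(r^c)$.
\end{enumerate}
No step involves subtraction. The diagrams have $O(k^2)$ vertices, so every branch of the computation has $O(k^2)$ moves.

For smaller rectangles we use the Pieri operator $D_c$ of Berg, Saliola and Serrano \cite{BSS2}. A \emph{marked cover} from $w$ to $v$ is a pair $i\le0<j$ with $w=v\,t_{ij}$ and $\ell(w)=\ell(v)+1$, where $t_{ij}$ is the reflection exchanging $i$ and $j$. Its label is $v(j)$. The operator $D_c$ sends $\uu_w$ to the sum of the $\uu_v$, taken over all chains of $c$ marked covers from $w$ to $v$ with strictly decreasing labels. By \cite[\S4]{BSS2}, it acts on the image of $\mathbb Q[h_1,\dots,h_k]$ as $h_c^\perp$.

\begin{thm}\label{thm:main}
Let $R=(c^r)$ with $c+r=k+1$, and suppose that $\mu\subseteq R$ does not contain $(4,3,2,1)$. Then
\[
\ks_{R-\mu}=\sum_{w\ R\text{-bounded}}N_R(w,\mu)\,\uu_w .
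\]
More generally, if $a\le r$ and $\mu\subseteq(c^a)$, then
\[
\ks_{(c^a)-\mu}=\sum_{w\ R\text{-bounded}}N_R(w,\mu)\,D_c^{\,r-a}(\uu_w).
\]
\end{thm}

\begin{proof}
We apply Proposition \ref{prop:dictionary}. In case 1, we have $\langle f_w,\mu\rangle=N_R(w,\mu)$ by \eqref{eq:G} and Theorems \ref{thm:G} and \ref{thm:moves}. Case 2 follows from Theorems \ref{thm:H} and \ref{thm:marked}, and case 3 from \eqref{eq:transpose}.

The partition $R-\mu$ is $(c^a)-\mu$ with $r-a$ rows of length $c$ added. Since $h_c^\perp s_{(c,\nu)}=s_\nu$ whenever $\nu_1\le c$, the second formula follows from the first.
\end{proof}

When $\mu$ is one cell, the contributing $w$ are those with $\dim\Pi_{f_w}=1$. Then $\Gamma_{f_w}$ consists of isolated points, one of weight two and the others of weight one. So all these coefficients equal $1$, in agreement with \cite{BSS1}. In general the coefficients can be larger.

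\begin{eg}
Let $k=7$, $R=(3^5)$ and $w=s_0s_2s_4s_6\,s_1s_3s_5s_7$. Use the bridges $2,4,6,8$. Then $\Gamma_{f_w}$ has a point of weight zero on four lines, and each line carries two leaves of weight one.

Two shortcuts follow directly from \eqref{eq:Z}. A leaf point of weight one can be exchanged for a unit of weight on its line, and a leaf line of weight one can be erased. Write $[a;b_1,b_2,\dots]$ for the value of $Z$ on a point of weight $a$ lying on leaf lines of weights $b_i$. Move (B) gives
\[
[0;2,2,2,2]=[0;3,2,2]+[1;2,2]=[0;4,2]+2\,[1;2,2]=s_2+2(s_2+s_{11}).
\]
Hence $d^w_{332}=3$ and $d^w_{3311}=2$.

The graph $\Delta_{f_w}$ is an octagon in which four alternate corners lie on one interior line. That line has $m=0$ and $t=4$, so \eqref{eq:polygon} equals $h_2+3yh_1+3y^2$. Hence $d^w_{2222}=1$, $d^w_{3221}=3$, and again $d^w_{332}=3$.

As a check, $\widetilde F_{w^{-1}}(x_1,x_2,x_3)=e_2^4=s_{44}+3s_{431}+2s_{422}+3s_{332}$. This agrees with these values by \eqref{eq:transpose}.
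\end{eg}

\begin{cor}
Let $\lambda_1+\ell(\lambda)\le k+1$. Suppose that the complement of $\lambda$ in its bounding rectangle does not contain $(4,3,2,1)$. Then Theorem \ref{thm:main} and \eqref{eq:kLR} give a positive rule for $c^{\beta,(k)}_{\lambda,\alpha}$, for all $\alpha$ and $\beta$. The hypothesis on the complement holds whenever $\lambda$ has at most four rows or at most four columns.
\end{cor}

\begin{proof}
Take $c=\lambda_1$ and $a=\ell(\lambda)$. The complement has at most $a-1$ rows and at most $c-1$ columns.
\end{proof}

\begin{cor}\label{cor:schubert}
Let $u,v\in S_n$, and suppose that $\mu\subseteq R$ does not contain $(4,3,2,1)$. The coefficient of $\mathfrak S_v$ in $\mathfrak S_u\cdot s_\mu(x_1,\dots,x_r)$ vanishes unless $u\le v$ in the $r$-Bruhat order. In that case it equals $N_R(w,\mu)$, where
\[
w(v(i))=\begin{cases}u(i)+c&\text{if }1\le i\le r,\\ u(i)-r&\text{if }r<i\le n.\end{cases}
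\]
Consequently, there is a positive rule for multiplying any Schubert polynomial by any Schur polynomial in $x_1,\dots,x_4$.
\end{cor}

\begin{proof}
The coefficient is the integral of $\sigma_\mu$ over the Richardson variety of $(u,v)$. It vanishes unless $u\le v$ in the $r$-Bruhat order, and then this variety projects birationally onto $\Pi_{f_w}$ \cite{KLS}; see also \cite{Pa}. So the coefficient is $\langle f_w,\mu\rangle=N_R(w,\mu)$.

In four variables, $s_\mu$ is $(x_1x_2x_3x_4)^{\mu_4}$ times a Schur polynomial with at most three rows. The first factor is handled by Sottile's Pieri rule \cite{So}.
\end{proof}

\section{Further directions}

The natural goal is a positive rule for every $\mu\subseteq R$, which would solve the Schur times Schubert problem. We have not reached it. The smallest shape outside Theorem \ref{thm:main} is $(4,3,2,1)$.

The generating functions of Section \ref{ss:gf} make sense with any number of vectors in $V$ and $V^\perp$. With four vectors in total, they lead to configurations of points, lines and planes in $\PP^3$. Lemmas \ref{lem:thick} and \ref{lem:realize} are special to $\PP^2$, and we do not know a manageable family of spatial diagrams that is closed under the corresponding moves. Our methods also do not address $\ks_\lambda$ when $\lambda$ lies in no $k$-rectangle.

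\end{document}
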